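# Invaded Cluster Dynamics for the Fully Frustrated Ising Model: Equivalence of Ensembles and Size-Independent Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzese, Cataudella and Coniglio extended the invaded cluster (IC) dynamics to the fully frustrated Ising model on the square lattice. They found numerically that it approaches the critical point $T=0$ with a relaxation time independent of the size $L$. We show that, from some initial states, their dynamics needs at least of order $(L/\ln L)^{1/3}$ steps to equilibrate a local observable. We then construct an IC dynamics for which the expected properties can be proved. From any initial state its temperature is $O(1/\ln L)$, and its energy per spin is within $O(\ln L/L)$ of the critical value after $O(\ln L)$ steps. Every local observable reaches its critical value, to any given accuracy, in a number of steps independent of $L$. The IC ensemble is therefore locally equivalent to the critical canonical ensemble. This equivalence also holds for the original dynamics when each step is followed by one update of the new kind.

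## I. Introduction

The invaded cluster (IC) dynamics of Machta et al. [1,2] is a Monte Carlo method that takes no temperature as input. Bonds are added in random order until a cluster spans the system, the clusters are flipped, and an effective temperature $T_{IC}$ is read from the fraction of bonds used. The stationary law, called the IC ensemble, is not canonical in finite volume. The method rests on the conjecture that local observables nevertheless tend to their critical values as the size $L$ grows [1,2]. This is supported by heuristic arguments and simulations [2–4], and self-organized criticality has been proved for related static models with feedback [5]. We know of no proof for a frustrated model.

Franzese, Cataudella and Coniglio (FCC) [6] applied the method to the fully frustrated (FF) Ising model, using the plaquette clusters of Kandel, Ben-Av and Domany (KBD) [7]. They observed $T_{IC}$ decreasing towards $T_c=0$. They extrapolated the energy per spin to $1.016\pm0.002$, against the exact value $1$, and found no growth with $L$ in the autocorrelation time of the squared magnetization.

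Here we replace this evidence by theorems. We construct an IC dynamics for the FF model that finds $T_c$, gives the exact critical energy, satisfies the conjecture on local observables, and relaxes these observables in a time independent of $L$. We also prove that the FCC dynamics lacks the last property, and that one additional update per step repairs it.

The construction combines Forgacs' decimation of the FF model to a vertex model [8] with the loop rule of Evertz, Lana and Marcu [9], within the general scheme of Kandel and Domany [10]. The proof uses entropy production, as in Holley [11], and a local rewiring argument in the spirit of Lyons and Schramm [12].

Sec. II recalls the FCC dynamics and proves the lower bound. Sec. III defines the new dynamics and bounds its temperature and energy. Sec. IV proves convergence to the critical state.

## II. IC dynamics on KBD clusters

### A. The model and its critical state

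Consider an $L\times L$ torus, with $L$ even and large, $N=L^2$ and $J=k_B=1$. We use the bond variables $\sigma_{ij}=\epsilon_{ij}S_iS_j$, where $\epsilon_{ij}=\pm1$ are the couplings. A bond is satisfied if $\sigma_{ij}=1$.

A *state* is any assignment of bond variables with product $-1$ around each plaquette. It determines the spins up to a global flip, with periodic or antiperiodic boundary conditions in each direction. The dynamics of Sec. III may change these boundary conditions.

A plaquette is *good* if it has one unsatisfied side and *excited* if it has three. With $n_3$ excited plaquettes, the energy per spin is
$$\varepsilon=1+2n_3/N .$$
Joining the two plaquettes on each unsatisfied bond identifies the ground states with the domino tilings.

Let $\mathbb L$ be the group of translations with even coordinate sum; "invariant" always refers to $\mathbb L$. A *local observable* $O$ is a function of finitely many bond variables, and $O_z$ is its translate by $z\in\mathbb L$. We write $\|Y\|=(\mathbb EY^2)^{1/2}$. Constants $C$ do not depend on $L$, the time or the initial state.

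An invariant measure on tilings of the plane has a specific entropy $h$ and a slope $u$, the mean gradient of the height function. The slope is a random variable, constant on ergodic components. The measure is *Gibbs* if it is conditionally uniform in every finite region. We use two known facts [13–15].

**(F1)** There is an even concave function $s(u)$, with a unique maximum at $u=0$, such that $h\le\mathbb E\,s(u)$ for every invariant measure. Equality holds for invariant Gibbs measures. In particular, $s(\lambda u)>s(u)$ if $u\ne0$ and $|\lambda|<1$.

**(F2)** Exactly one invariant measure $\mu_c$ has entropy $s(0)$. It is an extremal Gibbs measure, hence mixing, and it is the limit of the uniform measures on tilings of the torus.

Thus $\mu_c$ is the canonical ensemble at $T_c=0$ in the thermodynamic limit. We denote its averages by $\langle\cdot\rangle_c$.

### B. The FCC dynamics

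One of the two checkerboard patterns of plaquettes is chosen at random, and its $N_s$ good plaquettes are activated in random order. Activating a plaquette freezes its two parallel satisfied sides. The process stops when a cluster *spans*, by which we mean that its lift to the plane extends over a distance $L$ along an axis. If no cluster spans, all good plaquettes of the pattern are activated. Each cluster is then flipped with probability $1/2$.

If $K$ good plaquettes were skipped, the effective temperature is defined by $1-f=K/N_s=e^{-4/T_{IC}}$, with $f=1$ when $K=0$.

**Theorem 1.** (a) From any state, $\|K\|\le CL\ln L$ and $\mathbb E(1-f)\le C\ln L/L$.

(b) Let $O$ be the indicator that two of the four bonds at the origin are unsatisfied, so that $\langle O\rangle_c=1/4$ [16]. There are a constant $c>0$ and, for each large $L$, a periodic ground state from which
$$\mathbb E\,\frac2N\sum_zO_z(\sigma_t)\le\frac18\qquad\text{for all }t\le c\,(L/\ln L)^{1/3}.$$

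*Proof.* (a) Give the good plaquettes independent uniform labels in $[0,1]$, and activate them in decreasing order. Each site lies on two plaquettes of the pattern, so the clusters are paths and loops. A spanning cluster therefore contains $L$ consecutive bonds of a cluster of the fully activated configuration. There are at most $N$ such segments, and each uses at least $L/2$ plaquettes.

Put $y=12\ln L/L$. The process stops at a label above $y$ with probability at most $N(1-y)^{L/2}\le L^{-2}$. Otherwise $K$ is at most the number of labels below $y$, which is binomial with parameters $N_s$ and $y$. Both bounds follow.

(b) Let $R$ be an even integer within $2$ of $(L/\ln L)^{1/3}$. Divide an $R\times R$ block of plaquettes into concentric rings, ring $j$ being the border of the central $2j\times2j$ square. Tile the top and bottom rows of each ring horizontally and the rest of the ring vertically.

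Place as many such blocks as fit in the $L\times L$ square, and tile the remainder within the square. This gives a periodic ground state. Away from its diagonals and its border each block is a brick wall, so the initial density of $O$ is $O(1/R+R/L)$.

Call a block *$k$-intact* if all sides of the plaquettes in rings $1,\dots,k$ have their initial values. We claim that a $k$-intact block in which no plaquette is skipped is $(k-1)$-intact after the step.

Call the chosen pattern black. Every plaquette has an even number of changed sides. An activated plaquette changes either no side, or its unsatisfied side together with the opposite one.

Suppose that a white plaquette $P$ in a ring $j\le k-1$ has a changed side. It then has a changed side that was satisfied. The black plaquette $B$ across this side is activated, so its opposite side was unsatisfied and has changed. Let $P^-$ be the domino partner of $B$. Then $P^-,B,P$ are collinear. Since dominoes lie along the sides of their rings, $P^-$ is in a ring of index at most $j$.

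Repeating the argument from $P^-$, we eventually obtain a closed walk within a single ring. It never reverses, and it goes straight through every black plaquette. This is impossible, because two corners of each ring are black. So no white plaquette in rings up to $k-1$ changes, and hence no black one does. This proves the claim.

By (a), the mean number of blocks that contain a skipped plaquette during the first $t$ steps is at most $CtL\ln L$. Every other block is $(R/2-t)$-intact. The mean density of changed bonds is therefore at most
$$C\left(\frac RL+\frac tR+\frac{tR^2\ln L}{L}\right)\le C'\left(\frac RL+\frac tR\right),$$
and (b) follows for small $c$. ∎

Part (a) holds even for highly excited states, so a small $T_{IC}$ is not by itself evidence of equilibration. Part (b) does not contradict the measurement in [6], which concerns one global observable. That observable was already suspected to overlap poorly with the slowest mode of the KBD algorithm [17].

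## III. IC dynamics on strands

### A. Arrows

Call the sites with even coordinate sum *vertices*. Join two vertices by an *edge* when they are opposite corners of a plaquette. This gives a rotated square lattice with $N/2$ vertices and $N$ edges. Every bond ends at exactly one vertex.

Let $\sigma_1,\dots,\sigma_4$ be the east, north, west and south bond variables at a vertex. On its NE, NW, SW and SE edges put
$$(o_1,o_2,o_3,o_4)=(\sigma_1\sigma_2,\,-\sigma_2\sigma_3,\,\sigma_3\sigma_4,\,-\sigma_4\sigma_1),$$
where $+1$ means an outgoing arrow. Frustration says exactly that the two ends of each edge agree on the direction of its arrow.

A state thus consists of an arrow configuration $\eta$ with even in-degrees and, at each vertex, a choice between two opposite quadruples $\pm(\sigma_1,\dots,\sigma_4)$. Summing over this choice at inverse temperature $\beta$ gives the following weights.

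| Quadruple, up to sign | Arrows | Weight |
|---|---|---|
| $(+,+,+,+)$ | saddle I (opposite edges incoming) | $2\cosh4\beta$ |
| $(+,-,+,-)$ | saddle II (the other two incoming) | $2$ |
| exactly three equal | flow (adjacent edges incoming) | $2\cosh2\beta$ |
| $(+,+,-,-)$ or $(+,-,-,+)$ | defect (source or sink) | $2$ |

The quantity $o_1-o_2+o_3-o_4$ equals $4$ on saddle I, $-4$ on saddle II and $0$ otherwise. Each edge contributes opposite amounts at its two ends. Hence, in any region,
$$\#\text{saddles I}-\#\text{saddles II}\quad\text{depends only on the boundary arrows,}\tag{1}$$
and this difference vanishes on the torus.

Put $x=1/\cosh2\beta\in[0,1]$ and $c_x=\sqrt{2-x^2}$. The canonical law of $\eta$ is then proportional to $\prod_vw_x(\eta_v)$, where
$$w_x(\text{saddle})=c_x,\qquad w_x(\text{flow})=1,\qquad w_x(\text{defect})=x .$$
This is the eight-vertex form of the FF model [8]. A configuration without defects will be called an *ice configuration*.

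### B. The dynamics

The four edges at a vertex can be split into two pairs in three ways: two *turns*, which pair adjacent edges, and one *crossing*. A pairing is *compatible* with the arrows if each pair has one incoming and one outgoing edge.

A saddle is compatible with both turns, and a flow with one turn and the crossing. Each has two of the three pairings available, so
$$\text{any two non-defect arrow patterns at a vertex have a common compatible pairing.}\tag{2}$$
Define
$$\kappa_x(\text{turn})=\frac{c_x-x}2,\qquad\kappa_x(\text{crossing})=1-\frac{c_x+x}2 .$$
For every type of vertex,
$$w_x(\eta_v)=x+\sum_{p\text{ compatible}}\kappa_x(p).\tag{3}$$

For compatible $p$, the ratio $\kappa_x(p)/w_x(\eta_v)$ decreases in $x$ and vanishes at $x=1$. At $x=0$ these ratios sum to one. We can therefore give each non-defect vertex, independently, a compatible pairing $\omega_v$ and a label $X_v\in[0,1]$ with
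$$\mathbb P(\omega_v=p,\ X_v>x)=\kappa_x(p)/w_x(\eta_v).$$

At *level* $x$, a non-defect vertex is *active* if $X_v\ge x$. All other vertices are inactive. Gluing the paired edges at the active vertices divides the edges into oriented trails, which we call *strands*. A strand is closed or has its ends at inactive vertices. The strands at level $0$ are called *complete*.

The **strand update at level $x$** has two parts.

1. Replace $\eta$ by a configuration $\eta'$ chosen uniformly among those with even in-degrees that are compatible with the pairings at the active vertices.
2. At each vertex, choose between the two quadruples with their Boltzmann probabilities at the temperature corresponding to $x$.

Part 1 reverses a uniformly random union of strands having an even number of ends at each inactive vertex. We call such unions *allowed*. They can be sampled in linear time from a spanning forest of the graph of open strands. By (3), the update at a fixed level satisfies detailed balance for the canonical ensemble.

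We study two dynamics, neither of which has an adjustable parameter.

**Dynamics S.** Activate the vertices in decreasing order of their labels until a strand spans. Let $X$ be the last label used, or $X=0$ if no strand ever spans. Perform the strand update at level $X$ with these pairings and labels, and define $T_{IC}$ by $X=1/\cosh(2/T_{IC})$.

**Dynamics KS.** Perform one FCC step, which gives $T_{IC}$. Then draw pairings and labels, and perform one strand update at level $X=1/\cosh(2/T_{IC})$.

In KS the strand update takes the place of the Metropolis sweep that is customarily added to the KBD algorithm, which is not ergodic at $T=0$ [17,18].

### C. Temperature and energy

Put $\delta_L=\ln L/L$ for S and $\delta_L=(\ln L/L)^{1/2}$ for KS.

**Theorem 2.** Each of the two dynamics has a unique stationary law $\pi_L$, which is invariant. From any initial state and at every step,
$$\|X\|\le C\delta_L,\qquad\|\varepsilon_t-1\|\le2^{1-t/2}+C\delta_L .$$
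Since $T_{IC}\le2/\ln(1/X)$, it follows that $T_{IC}=O(1/\ln L)$ with probability tending to one.

*Proof. The level.* We have $\mathbb P(X_v\le x\mid\eta)\le x$, and also
$$\mathbb P(X_v\le x\mid\eta,\omega)\ge x/\sqrt2.\tag{4}$$
Indeed, the left side of (4) is $x/c_x$ for a saddle and $1-(c_x-x)/\sqrt2$ for a flow with a turn. For a flow with a crossing it is $(c_x+x-\sqrt2)/(2-\sqrt2)$, which is at least $x$ by concavity.

A spanning strand contains $L$ consecutive edges of a complete strand. There are at most $N$ such segments, and each needs at least $(L-1)/2$ distinct active vertices. For S, with $y=12\ln L/L$, (4) gives
$$\mathbb P(X>y)\le Ne^{-y(L-1)/(2\sqrt2)}\le L^{-2}.$$
For KS, $X\le2\sqrt{1-f}$ and Theorem 1(a) applies. In both cases $\|X\|\le C\delta_L$.

Let $Q$ be the number of inactive non-defect vertices. For S it is at most the number of labels below $y$, unless $X>y$. For KS, given $X$, it is dominated by a binomial variable with parameters $N/2$ and $X$.

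Let $M$ be the number of vertices at which part 2 picks the quadruple of higher energy. Each such choice has conditional probability at most $e^{-4/T_{IC}}\le X^2$. Hence
$$\|Q\|+\|M\|\le CN\delta_L.\tag{5}$$

*The defects.* Consider the multigraph whose nodes are the inactive vertices and whose links are the open strands. Every node has degree four, so any defect $v$ lies on a simple cycle, possibly of one link.

Reversing this cycle is an involution on the possible outcomes $\eta'$. It changes exactly two arrows at $v$, so it turns a source or sink at $v$ into a non-defect. Thus $v$ remains a defect with conditional probability at most $1/2$. If $D_*$ of the $D$ defects remain, then
$$\|D_*\|^2\le\mathbb E(DD_*)\le\tfrac12\|D\|^2 .$$
Active vertices never become defects, so $\eta'$ has at most $D_*+Q$ of them.

*The energy.* A plaquette is excited exactly when one of its two vertices is the end of two of its unsatisfied sides, and that vertex is unique. A defect accounts in this way for exactly one excited plaquette. Any other vertex accounts for none in its lower-energy quadruple, and for at most four otherwise.

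The two patterns contain equally many excited plaquettes, since each contains every bond once. An FCC step therefore increases $n_3$ by at most $2K$. Setting $K=0$ for S, we obtain
$$D\le n_3+2K,\qquad n_3'\le D_*+Q+4M .$$
Hence $\|n_3'\|\le2^{-1/2}\|n_3\|+CN\delta_L$, and iteration gives the energy bound.

*Uniqueness.* Fix a ground state. By (2), with positive probability every pairing drawn is compatible with its arrows. The strand update then produces this ground state with positive probability, whatever the level. So one state is reached in one step from all states, and the stationary law is unique. It is invariant because the dynamics commutes with $\mathbb L$. ∎

## IV. Convergence to the critical state

**Theorem 3.** Consider S or KS. For every local observable $O$ and every $\delta>0$ there are $t_0$ and $L_0$ such that
$$\mathbb E\left|\frac2N\sum_zg_z\big(O_z(\sigma_t)-\langle O\rangle_c\big)\right|\le\delta\tag{6}$$
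for all even $L\ge L_0$, all $t\ge t_0$, all initial states and all weights $g_z\in[-1,1]$.

Taking $g=1$ and using the invariance of $\pi_L$ gives the equivalence of ensembles:
$$\lim_{L\to\infty}\pi_L(O)=\langle O\rangle_c .$$
Taking $g_z=O'_z(\sigma_0)$ for a local observable with $|O'|\le1$ gives, in the stationary process,
$$\big|\mathrm{Cov}\big(O'(\sigma_0),O(\sigma_t)\big)\big|\le2\delta\qquad(t\ge t_0,\ L\ge L_0).$$
So local time correlations decay in a time independent of $L$.

The proof passes to the infinite lattice. There each step increases the entropy and contracts the slope, and together these two effects single out $\mu_c$.

### A. The limiting step

Suppose that (6) fails along a sequence with $L\to\infty$ and $t\to\infty$. By convexity we may take $g_z=\pm1$.

Extend everything periodically to the plane and shift it by a uniformly random element of $\mathbb L$ modulo $L$. Pass to a subsequence along which $g$ and the data of the steps at times $t+k$, $k\in\mathbb Z$, converge jointly in law. We write $\sigma_k$ for the limiting states.

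A step is described by $(g,\sigma,\tilde\sigma,\omega,\sigma')$. Here $\sigma$ and $\sigma'$ are the old and new states, and $\tilde\sigma$ is the input of the strand update, so that $\tilde\sigma=\sigma$ for S. Let $\eta,\eta'$ be the arrows of $\tilde\sigma,\sigma'$, and write $w=w_0$ and $\kappa=\kappa_0$.

The *lift* of an ice configuration is the random tiling obtained by taking the quadruple of lower energy at each vertex, with independent fair choices at saddles II.

We call an invariant law of $(g,\sigma,\tilde\sigma,\omega,\sigma')$ *admissible* if it has the following properties.

- **(A1)** The states $\sigma,\tilde\sigma,\sigma'$ are tilings. In every plaquette of one of the two patterns, the unsatisfied sides in $\sigma$ and $\tilde\sigma$ are equal or opposite.
- **(A2)** The pairings are compatible with both $\eta$ and $\eta'$. Given $(g,\eta)$, they are independent with laws $q(p\mid\eta_v)=\kappa(p)/w(\eta_v)$.
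- **(A3)** For every finite closed trail $\gamma$, the law of $(g,\omega,\eta')$ is unchanged if $\eta'$ is reversed on $\gamma$ whenever $\gamma$ is a strand of $\omega$.
- **(A4)** Call $v$ *split* if exactly one of its two incoming edges in $\eta$ is reversed in $\eta'$. Given $\eta$ and all pairings other than $\omega_v$, the vertex $v$ is split with probability at least $1/7$.
- **(A5)** Given $(g,\eta')$, the state $\sigma'$ is distributed as the lift of $\eta'$.

These conditions are closed support conditions, or linear equalities and inequalities between probabilities of local events. They are therefore preserved by mixtures and weak limits. They also persist if $g$ is replaced by a constant.

**Lemma 1.** Every limiting step is admissible.

*Proof.* By Theorems 1(a) and 2 and by (5), excited plaquettes, skipped plaquettes and inactive vertices have vanishing density, and $X\to0$ in probability. This gives (A1), (A2) and (A5). A closed complete strand is allowed at every level, which gives (A3).

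We prove (A4) on the torus, for a non-defect vertex $v$. Fix $\eta$ and the other pairings, and cut the complete strands at $v$. We claim that a chain of the resulting strands, joined at defects and taken in either direction, leads from an incoming edge of $v$ to an outgoing edge of $v$ without otherwise visiting $v$.

If not, let $U$ be the set of defects reached by such chains from the two incoming edges. The only strands between $U$ and its complement are then the two that end at $v$. The net outflow from $U$ is thus $2$. This is impossible, since each defect has net outflow $\pm4$.

Choose such a chain without repeated defects. With probability at least $1-1/\sqrt2$, the pairing $\omega_v$ joins its two end edges. The chain is then allowed at every level, and reversing it exchanges the outcomes in which $v$ is split with those in which it is not. So $v$ is split with probability at least $(1-1/\sqrt2)/2>1/7$. ∎

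### B. Entropy

From now on, entropies $H$ and specific entropies $h$ per vertex are conditional on $g$. For an invariant ice configuration put
$$F(\eta)=h(\eta)+\mathbb E\ln w(\eta_0).$$
By (1), the two kinds of saddle have equal density. Hence $\mathbb E\ln w(\eta_0)$ is $\ln2$ times the density of saddles II. It follows that $F(\eta)$ is the specific entropy of the lift, and that no tiling with arrows $\eta$ has a larger one.

Let $b$ be a square of vertices and $b^\circ$ the set of edges with both ends in $b$. Given $g$ and the arrows of $\eta'$ outside $b^\circ$, let $m(\xi)$ be the conditional probability of the ice filling $\xi$ of $b^\circ$. Put
$$W(\xi)=\prod_{v\in b}w(\xi_v),\qquad Z=\sum_\xi W(\xi),\qquad\Delta_b=\mathbb E\sum_\xi\left|m(\xi)-\frac{W(\xi)}Z\right|.$$
By (1), the number of tilings above $\xi$ is $W(\xi)$ times a factor that depends only on the boundary arrows. So if $\Delta_b=0$ for all $b$, the lift of $\eta'$ is Gibbs conditionally on $g$.

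**Lemma 2.** In an admissible step,
$$h(\sigma)\le h(\tilde\sigma)\le F(\eta)\le F(\eta')=h(\sigma'),\qquad\Delta_b\le C_b\sqrt{F(\eta')-F(\eta)},$$
where $C_b$ depends only on $b$.

*Proof.* Consider two tilings that agree along the boundary of a box and are related inside it as in (A1). They differ there on alternating cycles that go straight through the plaquettes of the pattern. Such a cycle lies on a lattice of spacing two, so its area and length are multiples of four. By Pick's formula it encloses an odd number of plaquettes, and these cannot be tiled. The two tilings therefore coincide in the box.

Thus $\sigma$ in a box is determined by $\tilde\sigma$, the pattern and boundary data. This gives $h(\sigma)\le h(\tilde\sigma)$. The second inequality and the final equality follow from the properties of $F$ and (A5).

Let $\Lambda$ be an $n\times n$ square of vertices, and let $\eta_\Lambda$ denote the arrows on the edges meeting it. The pairings $\omega_\Lambda$ divide these edges into $2n$ open trails and some number $\ell$ of closed strands. By compatibility and (A3),
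$$H(\eta_\Lambda\mid\omega_\Lambda)\le(\mathbb E\ell+2n)\ln2,\qquad H(\eta'_\Lambda\mid\omega_\Lambda)\ge\mathbb E\ell\,\ln2.\tag{7}$$

Let $R_\Lambda\ge0$ be the mean relative entropy of the law of $\omega_\Lambda$ given $(g,\eta'_\Lambda)$ with respect to $\prod_{v\in\Lambda}q(\cdot\mid\eta'_v)$. By (A2),
$$H(\eta_\Lambda,\omega_\Lambda)=H(\eta_\Lambda)+n^2\,\mathbb E[\ln w(\eta_0)-\ln\kappa(\omega_0)],$$
$$H(\eta'_\Lambda,\omega_\Lambda)=H(\eta'_\Lambda)+n^2\,\mathbb E[\ln w(\eta'_0)-\ln\kappa(\omega_0)]-R_\Lambda,$$
where the subscript $0$ denotes the origin. Together with (7), this gives
$$0\le R_\Lambda\le n^2[F(\eta')-F(\eta)]+o(n^2).$$
In particular $F(\eta)\le F(\eta')$.

Relative entropy with respect to a product law is superadditive over disjoint blocks, and its mean decreases when we condition on less. Tile $\Lambda$ by translates of $b$, and for each one keep only the conditioning on $g$ and on the arrows within distance $r$ of it. Let $n\to\infty$ and then $r\to\infty$. By martingale convergence, the mean relative entropy of $\omega_b$ given all of $(g,\eta')$ is at most $|b|\,[F(\eta')-F(\eta)]$.

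Let $m(\xi,p)$ be the joint conditional probability of the filling $\xi$ and the pairings $\omega_b=p$, and let $\kappa(p)=\prod_{v\in b}\kappa(p_v)$. Pinsker's inequality gives
$$\mathbb E\sum_{\xi,p\ \text{compatible}}\left|m(\xi,p)-\frac{m(\xi)\kappa(p)}{W(\xi)}\right|\le\sqrt{2|b|\,[F(\eta')-F(\eta)]}.\tag{8}$$

For two fillings $\xi,\xi'$, choose $p$ compatible with both, as (2) permits. The fillings differ on a union of strands of $p$. These strands are closed, because the boundary arrows agree. Hence $m(\xi,p)=m(\xi',p)$ by (A3).

Therefore $|m(\xi)/W(\xi)-m(\xi')/W(\xi')|$ is at most $1/\kappa(p)$ times the sum of two terms of (8). Multiplying by $W(\xi)W(\xi')/Z$ and summing over $\xi$ and $\xi'$ gives the bound on $\Delta_b$. ∎

### C. Slope

Between the two corners of a plaquette that are not vertices, the domino height function changes by $\pm2$, with the sign given by the arrow of that plaquette. Up to a fixed rotation and scale, the slope of a tiling is therefore the spatial average of its arrows, viewed as vectors. Let $u,u'$ be these averages for $\eta,\eta'$.

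**Lemma 3.** In an admissible step, $u'=\lambda u$ almost surely, for a random $\lambda\in[-1,1]$. If $\mathbb P(u\ne0)>0$, then $\mathbb P(u\ne0,\ |\lambda|<1)>0$.

*Proof.* Root the configuration at one of the two edges of a fundamental cell, chosen at random. Sending each edge to the next one on its strand is a bijection that commutes with translations. It therefore preserves the law of the configuration seen from the root.

By Birkhoff's theorem, the arrows of $\eta$ along each strand almost surely have the same forward and backward average. We call this average the *velocity* of the strand. Closed strands have velocity zero.

To *switch* at $v$ is to replace $\omega_v$ by the other pairing compatible with $\eta$. By (A2), switching at a fixed finite set of vertices maps the law of $(\eta,\omega)$ to an equivalent law. So, almost surely, forward and backward averages still agree after every finite switching.

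Any two strands are linked by a finite chain of distinct strands in which consecutive members share a vertex. Suppose that such a chain has infinite ends $\alpha,\alpha'$ and only closed strands in between. Switching at the successive contacts splices the closed strands into $\alpha$. We then have two infinite strands, with the tails of $\alpha$ and $\alpha'$, passing through a common vertex.

One more switch, at this vertex, creates a strand with the past of $\alpha$ and the future of $\alpha'$. Hence $\alpha$ and $\alpha'$ have equal velocities. Applying this along arbitrary chains shows that all infinite strands have a common velocity $V$. We set $V=0$ if there are none.

By (A2), $\eta'$ either keeps or reverses each strand. Let $\theta_+$ and $\theta_-$ be the densities of edges on infinite strands that are kept and reversed, respectively. Translation-invariant events, and the event that the root is reversed, are unchanged when the root moves along its strand. Averaging first along strands therefore gives
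$$u=(\theta_++\theta_-)V,\qquad u'=(\theta_+-\theta_-)V .$$
This proves the first assertion.

Suppose that $u\ne0$. Then $V\ne0$, and the infinite strands have positive density. A single strand of nonzero velocity has only $O(n)$ edges in a box of side $n$, so there are at least two infinite strands.

Let $B_v$ be the event that $u\ne0$ and two distinct infinite strands pass through $v$. The splicing above shows that, on $\{u\ne0\}$, some finite switching realizes some $B_v$. There are only countably many choices, so $\mathbb P(u\ne0)>0$ implies $\mathbb P(B_v)>0$.

The event $B_v$ does not depend on $\omega_v$. By (A4), with positive probability $B_v$ occurs and exactly one of its two strands is reversed. By invariance, a type of edge that occurs has positive density almost surely. Hence $u\ne0$, $\theta_+>0$ and $\theta_->0$ hold together with positive probability. ∎

**Lemma 4.** If $\sigma$ and $\sigma'$ have the same law in an admissible step, this law is $\mu_c$.

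*Proof.* Replace $g$ by a constant. All the entropies in Lemma 2 are then equal, so every $\Delta_b$ vanishes and $\sigma'$ is Gibbs. Applying (F1) to $\sigma'$ and to the lift of $\eta$ gives
$$\mathbb E\,s(u')=h(\sigma')=F(\eta)\le\mathbb E\,s(u).$$
By Lemma 3 and (F1), this is impossible unless $u=0$ almost surely. Then $u'=0$ and $h(\sigma')=s(0)$, and (F2) applies. ∎

### D. Proof of Theorem 3

By Lemmas 1 and 2, the sequence $h_k=h(\sigma_k)$ is bounded and nondecreasing. Fix $k$. Let $P_j$ be the uniform mixture of the $j$ limiting steps that end at times $k-j+1,\dots,k$. It is admissible.

Specific entropy is affine, so under $P_j$
$$h(\sigma')\le h_k,\qquad h(\sigma')-h(\sigma)=(h_k-h_{k-j})/j\longrightarrow0 .$$
Lemma 2 then gives $\Delta_b\to0$ for every $b$. Moreover, in any weak limit point of $P_j$ the states $\sigma$ and $\sigma'$ have the same law. By Lemma 4, the law of $\sigma'$ under $P_j$ tends to $\mu_c$.

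We next bound its entropy from below. For an $r\times r$ square $b$, the chain rule over a tiling by translates of $b$ gives
$$h(\eta')\ge r^{-2}H(\eta'_{b^\circ}\mid\eta'\text{ outside }b^\circ).$$
Since $\Delta_b\to0$, this conditional entropy differs by $o(1)$ from the mean entropy of the distribution $W/Z$. The latter is the average of a local function, so it converges to its value under $\mu_c$.

Under $\mu_c$, that value is the entropy of the arrows in $b^\circ$ given the $4r$ boundary arrows. It is at least the entropy of all arrows meeting $b$, minus $4r\ln2$. The term $\mathbb E\ln w(\eta'_0)$ also converges. Letting $j\to\infty$ and then $r\to\infty$, we obtain
$$h_k\ge\liminf_{j\to\infty}F(\eta')\ge s(0).$$

The unconditional entropy of $\sigma_k$ is at least $h_k$ and at most $s(0)$. Hence $h_k=s(0)$ for every $k$, and $\sigma_0$ has law $\mu_c$ by (F2).

Since $h_0=h_{-1}$, Lemma 2 also shows that $\sigma_0$ is Gibbs conditionally on $g$. As $\mu_c$ is extremal, this conditional law is almost surely $\mu_c$. So $\sigma_0$ is independent of $g$.

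Finally, let $Y_r$ be the average of $g_z(O_z-\langle O\rangle_c)$ over an $r\times r$ square of $\mathbb L$. The torus average in (6) is the mean of $Y_r$ over the random shift. The upper limit of the left side of (6) is therefore at most $\mathbb E|Y_r|$, evaluated in the limit law. By independence and the mixing of $\mu_c$,
$$\mathbb EY_r^2\le r^{-4}\sum_{z,z'}|\mathrm{Cov}_{\mu_c}(O_z,O_{z'})|\longrightarrow0\qquad(r\to\infty).$$
This contradicts the assumed failure of (6). ∎

## V. Conclusions

The FF Ising model admits an IC dynamics, with no adjustable parameter, that provably drives every initial state to the critical state. Its energy is exact in the thermodynamic limit, its stationary ensemble is locally canonical, and local observables relax in a time independent of the size. For the dynamics of Ref. [6] the last property fails, by a power of $L$. One strand update per step restores it and also yields the other two.

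The results have some limits.

- The time $t_0$ in Theorem 3 comes from a compactness argument and is not explicit. The theorem concerns local observables, not mixing in total variation.
- The boundary conditions fluctuate between periodic and antiperiodic. This is what allows winding strands to be reversed individually.
- We have not determined the long-time limit of the unmodified FCC dynamics.
- The bound on $T_{IC}$ uses the one-dimensional shape of the clusters, so it is specific to $T_c=0$. It does not address the ferromagnet or spin glasses.

## References

[1] J. Machta, Y. S. Choi, A. Lucke, T. Schweizer and L. Chayes, Phys. Rev. Lett. **75**, 2792 (1995).

[2] J. Machta, Y. S. Choi, A. Lucke, T. Schweizer and L. Chayes, Phys. Rev. E **54**, 1332 (1996).

[3] K. Moriarty, J. Machta and L. Chayes, Phys. Rev. E **59**, 1425 (1999).

[4] I. Balog and K. Uzelac, arXiv:0805.0711 and arXiv:1004.1509.

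[5] R. Cerf and N. Forien, *Some toy models of self-organized criticality in percolation*, arXiv:1912.06639.

[6] G. Franzese, V. Cataudella and A. Coniglio, *Invaded Cluster Dynamics for Frustrated Models*, arXiv:cond-mat/9707008.

[7] D. Kandel, R. Ben-Av and E. Domany, Phys. Rev. Lett. **65**, 941 (1990); Phys. Rev. B **45**, 4700 (1992).

[8] G. Forgacs, Phys. Rev. B **22**, 4473 (1980).

[9] H. G. Evertz, G. Lana and M. Marcu, Phys. Rev. Lett. **70**, 875 (1993).

[10] D. Kandel and E. Domany, Phys. Rev. B **43**, 8539 (1991).

[11] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[12] R. Lyons and O. Schramm, Ann. Probab. **27**, 1809 (1999).

[13] R. Burton and R. Pemantle, Ann. Probab. **21**, 1329 (1993).

[14] H. Cohn, R. Kenyon and J. Propp, J. Amer. Math. Soc. **14**, 297 (2001).

[15] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005), Chaps. 3, 6, 8 and 9; see also R. Kenyon, A. Okounkov and S. Sheffield, Ann. Math. **163**, 1019 (2006), Theorem 2.1.

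[16] M. E. Fisher and J. Stephenson, Phys. Rev. **132**, 1411 (1963).

[17] P. D. Coddington and L. Han, Phys. Rev. B **50**, 3058 (1994).

[18] W. Kerler and P. Rehberg, *Cluster mechanisms in the fully frustrated Ising model*, arXiv:cond-mat/9401063.
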